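\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Tr}{Tr}

\title[Open image for products of Drinfeld modules]
{A short proof of the open image theorem for the product of two Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duan and Fang proved that the joint adelic Galois image of two Drinfeld modules of generic characteristic is, up to commensurability, as large as the determinants allow, except when neither module has potential complex multiplication and the two are geometrically isogenous up to a Frobenius twist. We give a short proof of this theorem in full generality. It needs only known facts about individual Drinfeld modules, the Tate conjecture, and textbook group theory. The joint image of the determinants is found from Schur's theorem on groups whose centre has finite index. This image then forces any field isomorphism linking the two representations to be a power of Frobenius.

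We also recover the torsion finiteness theorem of Duan and Fang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much can the torsion fields of two unrelated objects have in common? For elliptic curves without complex multiplication over a number field, the answer goes back to Serre \cite{Se}. Each curve has open adelic Galois image, and for two geometrically non-isogenous curves the only relation, up to finite index, comes from the Weil pairing. For Drinfeld modules, the first statement is due to Pink \cite{P} and Pink--R\"utsche \cite{PR}, and the second to Duan and Fang \cite{DF}. The purpose of this paper is to give a short passage from the first to the second.

We begin with the setting. Let $F$ be a global function field of characteristic $p$ with constant field $\F_q$, let $\infty$ be a place of $F$, and let $A$ be the ring of elements regular outside $\infty$. Let $K$ be a finitely generated extension of $F$, with absolute Galois group $\Gamma_K=\Aut(\overline K/K)$. The characteristic homomorphism of every Drinfeld module below is the inclusion of its coefficient ring in $\overline K$. A Drinfeld $A$-module $\phi$ over $K$ gives representations $\rho_\fp$ of $\Gamma_K$ on its Tate modules $T_\fp\phi$, where $\fp$ runs over the nonzero primes of $A$. Put $\rho=(\rho_\fp)_\fp$. Two subgroups are \emph{commensurable} if their intersection has finite index in each.

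\begin{thm}[{\cite[Theorem 0.2]{PR}}]\label{thm:PR}
The group $\rho(\Gamma_K)$ is commensurable with $\prod_\fp\GL_{A_\fp\otimes_A\End_{\overline K}(\phi)}(T_\fp\phi)$.
\end{thm}

\subsection{Statement of the main theorem}
The algebra $E=F\otimes_A\End_{\overline K}(\phi)$ is a finite field extension of $F$ with a single place above $\infty$. We embed it in $\overline K$ by taking constant terms. Put $m=\operatorname{rank}(\phi)/[E:F]$. One says that $\phi$ has \emph{potential complex multiplication} if $m=1$.

Let $\phi'$ be a second Drinfeld $A$-module over $K$, with associated $\rho'$, $E'$ and $m'$, and let $F'=E\cap E'$. On these fields a subscript $\fp$ means $\otimes_FF_\fp$. Let $U_\fp$ be the group of pairs
\[
(g,g')\in\GL_{A_\fp\otimes_A\End_{\overline K}(\phi)}(T_\fp\phi)\times\GL_{A_\fp\otimes_A\End_{\overline K}(\phi')}(T_\fp\phi')
\]
such that $\Nm_{E_\fp/F'_\fp}(\det_{E_\fp}g)=\Nm_{E'_\fp/F'_\fp}(\det_{E'_\fp}g')$, and let $U=\prod_\fp U_\fp$.

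For $d\geq0$ and $f=\sum c_i\tau^i\in\overline K\{\tau\}$, write $f^{[d]}=\sum c_i^{1/p^d}\tau^i$. The \emph{Frobenius twist} $\phi^{(d)}$ is the Drinfeld $A$-module $a\mapsto(\phi_{a^{p^d}})^{[d]}$. We call $\phi$ and $\phi'$ \emph{geometrically isogenous up to a Frobenius twist} if one of them is isogenous over $\overline K$ to a Frobenius twist of the other.

\begin{thm}[{\cite[Theorem 1.2]{DF}}]\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item At least one of $\phi,\phi'$ has potential complex multiplication, or they are not geometrically isogenous up to a Frobenius twist.
\item For some $\fp$, the group $(\rho_\fp,\rho'_\fp)(\Gamma_K)$ is commensurable with $U_\fp$.
\item The group $(\rho,\rho')(\Gamma_K)$ is commensurable with $U$.
\end{enumerate}
\end{thm}

Like \cite{DF}, we take Theorem~\ref{thm:PR} and the standard facts in \S\,\ref{sec:arith} as given. The rest of the argument becomes simpler in four places.

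First, we study the single normal subgroup $\rho(\ker\rho')$ of $\rho(\Gamma_K)$. Commutators split it into local pieces, so we need no criterion for openness in infinite products \cite[\S\,6.1]{DF}, and hence no appeal to the Nikolov--Segal theorem. Second, two elementary lemmas on transvections cover local and finite fields together. They take the place of Pink's minimal quasi-models and of the isomorphism theorems for finite linear groups. Third, the joint image of the determinants follows from Schur's theorem. This replaces the idelic reciprocity law and the study of norm maps of tori in \cite[\S\,4]{DF}.

The fourth change matters most. A failure of openness produces a field isomorphism $\sigma:E\to E'$, and one must show that $\sigma$ is a power of Frobenius. In \cite{DF} this uses the density of ordinary reductions, the valuations of Frobenius eigenvalues, and Li's appendix on coincidences of morphisms, which relies on $\ell$-adic cohomology. We observe that the joint image of the determinants, which has to be computed anyway, already determines $\sigma$.

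\subsection{Connections with related work}

\subsubsection{Origins of the arguments}
The proof in \cite{DF} is the only earlier one that we know. We keep its preliminary reductions and its separation of the determinant from the special linear part. We also borrow two of its ideas: to lift isomorphisms of residue fields by means of polynomial relations among Frobenius invariants \cite[Lemma 5.2]{DF}, and to compare determinants modulo $m$-th powers \cite[proof of Theorem 3.6]{DF}.

The use of Goursat-type arguments for such problems goes back to \cite[\S\,6]{Se}. The two lemmas of \S\,\ref{sec:linear} are not new as statements. For results like Lemma~\ref{lem:normal}, see Riehm \cite{Ri}. Lemma~\ref{lem:rigid} is classical over finite fields \cite{Di} and follows from \cite{PC} over local fields, and our proof adapts the traditional method of transvections \cite{OM}. The generation of $E$ by Frobenius invariants in Lemma~\ref{lem:sigma} is a variant of \cite[Proposition 2.4]{P}. The final step, from traces to an isogeny, is close to Rajan's recovery of a representation from a power of its character \cite{Ra}, and to Chen's use of Burnside's theorem for Drinfeld modules \cite{Ch}.

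\subsubsection{Consequences of independence}
Chen \cite{Ch} applies Theorem~\ref{thm:main} to strong multiplicity one. A related independence hypothesis on torsion fields appears in the work of Maurischat and Namoijam \cite{MN} on periods. Duan and Fang deduce the following finiteness statement, which we reprove at the end.

\begin{thm}[{\cite[Theorem 1.3]{DF}}]\label{thm:torsion}
Assume that $m\geq2$ and that $\phi,\phi'$ are not geometrically isogenous up to a Frobenius twist. Let $K_{\phi'}$ be the field generated over $K$ by the torsion of $\phi'$. Then only finitely many torsion points of $\phi$ lie in $K^{\rm ab}K_{\phi'}$.
\end{thm}

\subsection{Structure of this paper}
Section~\ref{sec:arith} states the arithmetic input. Section~\ref{sec:proj} shows that a failure of openness makes two projective representations have the same kernel. Section~\ref{sec:det} treats the determinants. Section~\ref{sec:isog} combines the two to produce an isogeny, and Section~\ref{sec:final} concludes.

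\subsection{Some simplifications}
The conditions of Theorem~\ref{thm:main} are unaffected by a finite extension of $K$. They are also unaffected by isogenies. Indeed, an isogeny has nonzero constant term and so preserves $E\subset\overline K$. It induces isogenies of the Frobenius twists, and it replaces $U_\fp$ and $U$ by commensurable groups. By \cite[Proposition 1.1]{P} we may therefore assume the following.

\smallskip
\noindent\textbf{Simplification 1.} The rings $B=\End_{\overline K}(\phi)$ and $B'=\End_{\overline K}(\phi')$ are integrally closed and lie in $K\{\tau\}$.
\smallskip

Then $\phi$ extends to a Drinfeld $B$-module $\psi$ of rank $m$, and we regard $\rho$ as a map
\[
\rho=(\rho_\fq)_\fq:\Gamma_K\to\GL_m(\widehat B)=\prod_\fq\GL_m(B_\fq),
\]
where $\fq$ runs over the nonzero primes of $B$. By Theorem~\ref{thm:PR}, $\rho$ is an open map. Write $\kappa(\fq)=B/\fq$ and $\delta=\det\rho$, and use the same notation with a prime for $\phi'$. The group $U$ is the preimage under $\det\times\det$ of
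\[
Q=\{(u,u')\in\widehat B^\times\times\widehat{B'}{}^\times\mid\Nm_{E/F'}(u)=\Nm_{E'/F'}(u')\}.
\]
Let $A'$ be the integral closure of $A$ in $F'$. The characters $\Nm_{E/F'}\circ\delta$ and $\Nm_{E'/F'}\circ\delta'$ are the determinants of the representations attached to $\psi|_{A'}$ and $\psi'|_{A'}$. By Theorem~\ref{thm:cft}(1) below, they agree after a finite extension of $K$. This gives our second assumption.

\smallskip
\noindent\textbf{Simplification 2.} We have $(\delta,\delta')(\Gamma_K)\subset Q$, that is, $(\rho,\rho')(\Gamma_K)\subset U$.

\section{Arithmetic of Drinfeld modules}\label{sec:arith}
This section lists what we use about Drinfeld modules besides Theorem~\ref{thm:PR}.

\subsection{Tate modules}
Let $L$ be one of $E,E',F'$, and let $R$ be the integral closure of $A$ in $L$. Let $\xi$ and $\xi'$ be Drinfeld $R$-modules over $K$, of any ranks. We need the Tate conjecture, proved by Taguchi and Tamagawa, in the following form.

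\begin{thm}[{see \cite[Theorem 1.7]{P}}]\label{thm:tate}
If the rational Tate modules of $\xi$ and $\xi'$ at one prime of $R$ are isomorphic representations of $\Gamma_K$, then $\xi$ and $\xi'$ are isogenous.
\end{thm}

Let $\delta_\xi:\Gamma_K\to\widehat R^\times$ be the determinant of the adelic representation of $\xi$. Let $L^{{\rm ab},\infty}$ be the maximal abelian extension of $L$ in which the place above $\infty$ splits completely.

\begin{thm}\label{thm:cft}
After a finite extension of $K$, the following hold.
\begin{enumerate}
\item $\delta_\xi=\delta_{\xi'}$.
\item The kernel of $\delta_\xi$ is the subgroup of $\Gamma_K$ fixing $L^{{\rm ab},\infty}$ pointwise.
\end{enumerate}
\end{thm}

This combines three known facts. The character $\delta_\xi$ is that of a module of rank one \cite[Theorem 1.8]{P}. All modules of rank one are geometrically isogenous. The coefficients and torsion points of a sign-normalized module of rank one generate a finite extension of $L^{{\rm ab},\infty}$. For the last two, see \cite{Ha} or \cite[Chapter 7]{Go}.

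\subsection{Frobenius twist}\label{sec:twist}
Let $d\geq0$ and $\sigma(z)=z^{1/p^d}$. The rule $\sigma(b)\mapsto\psi_b^{[d]}$ defines a Drinfeld $\sigma(B)$-module $\psi^{[d]}$ over the finite extension $\sigma(K)$ of $K$. Its restriction to $A$ is $\phi^{(d)}$. The map $\sigma$ commutes with $\Gamma_K$ and satisfies $f^{[d]}(\sigma(z))=\sigma(f(z))$, so it carries the torsion of $\psi$ equivariantly onto that of $\psi^{[d]}$. Hence the representation of $\psi^{[d]}$ at the prime $\sigma\fq$ is $\sigma\circ\rho_\fq$.

\subsection{Specialization}\label{sec:spec}
The modules $\psi$ and $\psi'$ extend to a normal integral scheme $X$ of finite type over $\F_p$ with function field $K$. A closed point $x\in X$ lies above a prime $\fq_x$ of $B$. For $\fq\neq\fq_x$, the representation $\rho_\fq$ is unramified at $x$, and the characteristic polynomial of $\rho_\fq(\Frob_x)$ has coefficients in $B$ and does not depend on $\fq$ \cite[Theorem 3.2.3(b)]{GL}. The same holds for $\psi'$.

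Given finitely many primes of $B$ and $B'$, the Frobenius elements at the points lying above none of them are dense in the joint image of the corresponding representations. This is Chebotarev's theorem \cite[Appendix B]{P}.

\section{Projective Galois representations of two Drinfeld modules}\label{sec:proj}
We first prove two lemmas on linear groups. We then apply them to $\rho(\ker\rho')$ in Proposition~\ref{prop:kernel}.

\subsection{Linear groups over local and finite fields}\label{sec:linear}
In this subsection $m\geq2$, and $k$ is a field of characteristic $p$ which is either local, or finite with more than three elements. A subgroup $G\subset\GL_m(k)$ is \emph{large} if it is compact and open in the local case, and all of $\GL_m(k)$ in the finite case. A bar denotes the image in $\PGL_m(k)$. The word \emph{small} means sufficiently close to $0$ in the local case, and imposes no condition in the finite case.

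For a vector $v$ and a linear form $\lambda$, write $v\lambda$ for the map $z\mapsto\lambda(z)v$. If $\lambda(v)=0$, then $1+v\lambda$ is a \emph{transvection}. When nontrivial, it determines the line $kv$ and the hyperplane $\ker\lambda$. The matrix units are denoted by $e_{ij}$.

\begin{lem}\label{lem:normal}
Let $G$ be large, and let $N\triangleleft G$ contain a non-scalar matrix.
\begin{enumerate}
\item $N$ contains an open subgroup of $\SL_m(k)$, and all of $\SL_m(k)$ if $k$ is finite.
\item $\overline N$ has trivial centralizer in $\PGL_m(k)$.
\item $\overline G/\overline N$ has an abelian subgroup of finite index, and is abelian if $k$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) implies (3). It also implies (2), because an element commuting with a nontrivial transvection fixes its line, and every line occurs in $N$. For finite $k$, part (1) is the usual simplicity theorem \cite[Theorem 4.9]{Ar}. So let $k$ be local, and let $g\in N$ be non-scalar.

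Choose a form $\mu$ such that $H=g(\ker\mu)$ differs from $\ker\mu$. Take a small $w\in H\setminus\ker\mu$, and put $h=1+w\mu\in G$ and $n=ghg^{-1}h^{-1}\in N$. Since $ghg^{-1}$ fixes $H$ pointwise and $hH=H$, we have $nH=H$ and $nw=(1+\mu(w))^{-1}w$. This eigenvalue is not a root of unity, whereas $\det n=1$. So $n$ is not scalar.

Write $H=\ker\lambda$ and $\lambda\circ n=c\lambda$, and choose a small $v$ with $nv\neq cv$. The commutator $[n,1+v\lambda]\in N$ is nontrivial, fixes $H$ pointwise, and has determinant $1$. It is therefore a transvection $1+v_0\lambda$ with $v_0\neq0$. Choose a form $\nu$ with $\nu(v_0)=1$. Then
\[
1+y\lambda=[1+y\nu,\,1+v_0\lambda]\in N\qquad\text{for all small }y\in\ker\lambda.
\]
By conjugation, the same conclusion holds for each form in the $G$-orbit of $\lambda$. This orbit is open, so it contains a basis of the dual space. In the dual basis, $N$ contains $1+te_{ij}$ for all $i\neq j$ and all small $t$. These matrices generate an open subgroup of $\SL_m(k)$, by Gaussian elimination and the identity
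\[
\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}
=\begin{pmatrix}1&0\\t/u&1\end{pmatrix}\begin{pmatrix}u&0\\0&1/u\end{pmatrix}\begin{pmatrix}1&s/u\\0&1\end{pmatrix},
\qquad u=1+st.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:rigid}
Let $G\subset\GL_m(k)$ and $G'\subset\GL_{m'}(k')$ be large, and let $\theta:\overline G\to\overline{G'}$ be an isomorphism of profinite groups. Then $m=m'$, and there is a field isomorphism $\sigma:k\to k'$ such that $\theta$ is conjugate to $g\mapsto\sigma(g)$ or to $g\mapsto{}^t\sigma(g)^{-1}$. If $m=2$, the first form can be used.
\end{lem}

\begin{proof}
\underline{Step (i)}. \emph{Recover the flags.}
Let $D$ be the closed commutator subgroup of $\overline G$. It is the image of a compact subgroup of $\SL_m(k)$, with finite kernel of order prime to $p$. So a closed subgroup of $D$ of $p$-power exponent is the isomorphic image of a Sylow pro-$p$ subgroup of its preimage. That Sylow subgroup consists of unipotent matrices. By Kolchin's theorem it is unitriangular with respect to some complete flag.

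For a complete flag $\mathcal F$, let $D_{\mathcal F}$ be the intersection of $D$ with the image of the unitriangular group of $\mathcal F$. By Lemma~\ref{lem:normal}, in a basis adapted to $\mathcal F$ it contains $1+te_{ij}$ for $i<j$ and small $t$. Hence $D_{\mathcal F}$ fixes no other complete flag, its nilpotency class is $m-1$, and its centre consists of the elements $1+te_{1m}$ of $D$. In particular, the $D_{\mathcal F}$ are exactly the maximal closed subgroups of $D$ of $p$-power exponent. So $\theta$ induces an equivariant bijection between complete flags, and $m=m'$.

\underline{Step (ii)}. \emph{The case $m\geq3$.}
The centres of the $D_{\mathcal F}$ are the groups $Z(\ell,H)$ of transvections in $D$ with a given line $\ell$ and a given hyperplane $H\supset\ell$. Thus $\theta$ matches the transvections on the two sides, and induces a bijection on the pairs $(\ell,H)$. These pairs are the edges of the incidence graph of lines and hyperplanes.

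Two edges share a vertex if and only if $Z(\ell_1,H_1)Z(\ell_2,H_2)$ consists of transvections. Indeed, if they share none, a product of nontrivial elements is $1$ plus a map of rank two. It has the eigenvalue $1$, so it is not a scalar multiple of a transvection. As the graph is bipartite, its vertices correspond to the maximal sets of pairwise adjacent edges. So $\theta$ induces an isomorphism of the graphs. They are connected, so this isomorphism preserves or exchanges the two kinds of vertices. After composing $\theta$ with the inverse transpose if necessary, it preserves them. By the fundamental theorem of projective geometry \cite[Theorem 2.26]{Ar}, it comes from a semilinear bijection $f$. Equivariance gives $\theta(g)=fgf^{-1}$.

\underline{Step (iii)}. \emph{The case $m=2$.}
Step (i) gives a bijection $f:\mathbb P^1(k)\to\mathbb P^1(k')$ with $\theta(g)=fgf^{-1}$. After conjugating $\theta$, we may assume that $f$ fixes $0,1,\infty$. For small $b$, the translation $z\mapsto z+b$ lies in $D_\infty$, so its image is a translation. For small $b\neq-1$, the map $z\mapsto(1+b)z$ lies in $\overline G$, and its image fixes $0$ and $\infty$. Thus for all small $b$ and all $z\in k$,
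\[
f(z+b)=f(z)+f(b),\qquad f(z+bz)=f(1+b)f(z)=f(z)+f(b)f(z).
\]
Hence $f(bz)=f(b)f(z)$ whenever $b$ and $bz$ are small. Given $y,z\in k$, choose $b\neq0$ such that $b$, $by$, $bz$, $b(y+z)$ and $byz$ are small. Then
\begin{align*}
f(b)f(y+z)&=f(by+bz)=f(b)\bigl(f(y)+f(z)\bigr),\\
f(b)f(yz)&=f(byz)=f(by)f(z)=f(b)f(y)f(z).
\end{align*}
So $f$ restricts to a field isomorphism $\sigma$, and $\theta(g)=\sigma(g)$.
\end{proof}

\subsection{The normal subgroup \texorpdfstring{$\rho(\ker\rho')$}{rho(ker rho')}}

\begin{lem}\label{lem:adelic}
Let $m\geq2$, let $G\subset\GL_m(\widehat B)$ be an open subgroup, and let $N\triangleleft G$ be closed. Suppose that $N$ has nontrivial image in $\PGL_m(E_\fq)$ for all $\fq$, and in $\PGL_m(\kappa(\fq))$ for almost all $\fq$. Then $N$ contains an open subgroup of $\SL_m(\widehat B)$.
\end{lem}

\begin{proof}
View $\GL_m(B_\fq)$ as a subgroup of the product. The group $G_\fq=G\cap\GL_m(B_\fq)$ is large, and equals $\GL_m(B_\fq)$ for almost all $\fq$. Its normal subgroup $N_\fq=N\cap\SL_m(B_\fq)$ contains $[N,G_\fq]$. By Lemma~\ref{lem:normal}(2), $N_\fq$ is non-scalar for all $\fq$, and non-scalar modulo $\fq$ for almost all $\fq$. By Lemma~\ref{lem:normal}(1), it is always open in $\SL_m(B_\fq)$, and it almost always maps onto $\SL_m(\kappa(\fq))$. In that case $\SL_m(B_\fq)/N_\fq$ is a finite $p$-group. But $\SL_m(B_\fq)$ is perfect when $|\kappa(\fq)|>3$, being generated by elementary matrices, which are commutators. So $N_\fq=\SL_m(B_\fq)$ for almost all $\fq$. As $N$ is closed, it contains $\prod_\fq N_\fq$.
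\end{proof}

\begin{prop}\label{prop:kernel}
Suppose that $\rho(\ker\rho')$ contains no open subgroup of $\SL_m(\widehat B)$. Then $m,m'\geq2$. Moreover, $\Gamma_K$ has large image in $\GL_m(k)$ and in $\GL_{m'}(k')$, and the maps
\[
\Gamma_K\to\PGL_m(k),\qquad\Gamma_K\to\PGL_{m'}(k')
\]
have the same kernel, either
\begin{enumerate}
\item[(a)] for one pair $(k,k')=(E_\fq,E'_{\fq'})$, or
\item[(b)] for infinitely many pairs $(k,k')=(\kappa(\fq),\kappa(\fq'))$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly $m\geq2$. Put $G'=\rho'(\Gamma_K)$ and $G'_{\fq'}=G'\cap\GL_{m'}(B'_{\fq'})$. The product of the $G'_{\fq'}$ has some finite index $i$ in $G'$. By Lemma~\ref{lem:adelic}, $\ker\rho'$ has trivial image in $\PGL_m(k)$, either for one $k=E_\fq$ or for infinitely many $k=\kappa(\fq)$. Discarding finitely many residue fields, we may assume that the image of $\Gamma_K$ in $\GL_m(k)$ is large and that its projective image $P$ has more than $i$ elements. The map $\Gamma_K\to P$ factors through a continuous surjection $\pi:G'\to P$.

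Since $|P|>i$, one of the normal subgroups $\pi(G'_{\fq'})$ is nontrivial. By Lemma~\ref{lem:normal}(2) it has trivial centralizer. So $\pi$ kills every element whose $\fq'$-component is scalar, and it factors through the image $P'$ of $G'$ in $\PGL_{m'}(E'_{\fq'})$. In particular $m'\geq2$.

By Lemma~\ref{lem:normal}(2), $P$ has no nontrivial abelian normal subgroup. If $k=E_\fq$, then $P$ is infinite, so it has no abelian subgroup of finite index. By Lemma~\ref{lem:normal}(3), the map $P'\to P$ is injective. This is (a).

If $k=\kappa(\fq)$, then $P$ has no nontrivial normal $p$-subgroup. So $\pi$ factors further through the image of $G'$ in $\PGL_{m'}(\kappa(\fq'))$. Comparing orders, we see that each $\fq'$ arises from only finitely many $\fq$. Hence for almost all of our $\fq$, the image of $G'$ in $\GL_{m'}(\kappa(\fq'))$ is large. Then $\PGL_{m'}(\kappa(\fq'))\to P$ is injective by Lemma~\ref{lem:normal}(3). This is (b).
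\end{proof}

\section{Determinant representation of \texorpdfstring{$\psi$ and $\psi'$}{psi and psi'}}\label{sec:det}
The result of this section corresponds to \cite[Theorem 4.6]{DF} and holds for every pair $\phi,\phi'$. We derive it from Schur's theorem: \emph{if the centre of a group has finite index, then its commutator subgroup is finite} \cite[10.1.4]{Ro}.

\begin{thm}\label{thm:det}
The group $(\delta,\delta')(\Gamma_K)$ is open in $Q$.
\end{thm}

\begin{proof}
Let $\overline F$ be the algebraic closure of $F$ in $\overline K$. For $L\in\{E,E',F'\}$, put $\Gamma_L=\Aut(\overline F/L)$, and let $W_L$ be the subgroup fixing $L^{{\rm ab},\infty}$. It is topologically generated by the commutators of $\Gamma_L$ and any one decomposition group at $\infty$. The open subgroups $\Gamma_E$ and $\Gamma_{E'}$ generate $\Gamma_{F'}$, because an element separable over $F'$ and fixed by both lies in $E\cap E'=F'$.

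The image $\Delta$ of $\Gamma_K$ in $\Gamma_{F'}$ lies in $\Gamma_E\cap\Gamma_{E'}$, and it is open because $K$ is finitely generated. Put $\delta_0=\Nm_{E/F'}\circ\delta=\Nm_{E'/F'}\circ\delta'$. After enlarging $K$, we may assume that $\Delta$ is normal in $\Gamma_{F'}$. By Theorem~\ref{thm:cft}(2), we may also assume that $\delta,\delta',\delta_0$ are characters of $\Delta$ with kernels $\Delta\cap W_E$, $\Delta\cap W_{E'}$, $\Delta\cap W_{F'}$. Consider the closed subgroup
\[
Z=\ker\delta\cdot\ker\delta'\subset\ker\delta_0\subset\Delta.
\]

We have $[\Gamma_E,\Delta]\subset\Delta\cap W_E\subset Z$, and likewise $[\Gamma_{E'},\Delta]\subset Z$. Hence $Z$ is normal in $\Gamma_{F'}$, and $\Delta/Z$ is a central subgroup of finite index in $\Gamma_{F'}/Z$. By Schur's theorem, the commutator subgroup of $\Gamma_{F'}/Z$ is finite. A decomposition group at $\infty$ also has finite image in $\Gamma_{F'}/Z$, since its intersection with $\Delta$ lies in $\Delta\cap W_E$. So $W_{F'}$ has finite image, and $Z$ has finite index in $\ker\delta_0$.

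It follows that $\delta(\ker\delta')=\delta(Z)$ has finite index in $\delta(\ker\delta_0)=\delta(\Delta)\cap\ker\Nm_{E/F'}$. Now $\delta(\Delta)$ and $\delta'(\Delta)$ are open by Theorem~\ref{thm:PR}. So the closed group $(\delta,\delta')(\Delta)$ meets the kernel of the projection $Q\to\widehat{B'}{}^\times$ in a subgroup of finite index, and its image under this projection has finite index. It is therefore open in $Q$.
\end{proof}

\section{From a common kernel to an isogeny}\label{sec:isog}
Throughout this section we assume that $\rho(\ker\rho')$ contains no open subgroup of $\SL_m(\widehat B)$. By Proposition~\ref{prop:kernel} and Lemma~\ref{lem:rigid}, we have $m=m'\geq2$. We construct an isomorphism $E\to E'$, show that it is a power of Frobenius, and obtain an isogeny in Theorem~\ref{thm:isog}.

\subsection{An isomorphism of the endomorphism fields}
For an invertible $m\times m$ matrix $g$, put
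\[
j(g)=\Tr(g)^m/\det g.
\]
This is unchanged by scaling, conjugation and transposition.

\begin{lem}\label{lem:sigma}
There are a field isomorphism $\sigma:E\to E'$ and a sign $\epsilon=\pm1$, with $\epsilon=1$ if $m=2$, such that
\begin{equation}\label{eq:j}
j\bigl(\rho'_{\sigma\fq}(\gamma)\bigr)=\sigma\bigl(j(\rho_\fq(\gamma)^\epsilon)\bigr)\qquad(\gamma\in\Gamma_K)
\end{equation}
for every prime $\fq$ of $B$ such that the place $\sigma\fq$ is not above $\infty$. Here $\sigma$ is extended to the completions by continuity.
\end{lem}

\begin{proof}
For each pair $(k,k')$ in Proposition~\ref{prop:kernel}, Lemma~\ref{lem:rigid} gives a sign $\epsilon$ and an isomorphism $k\to k'$ carrying $j(\rho(\gamma)^\epsilon)$ to $j(\rho'(\gamma))$ for all $\gamma$. In case (a), remove from $X$ the fibres above the two primes involved. In case (b), keep infinitely many pairs with the same sign. For a closed point $x\in X$, \S\,\ref{sec:spec} gives elements
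\[
j_x=j(\rho_\fq(\Frob_x)^\epsilon)\in E,\qquad j'_x=j(\rho'_{\fq'}(\Frob_x))\in E',
\]
independent of the primes $\fq\neq\fq_x$ and $\fq'\neq\fq'_x$, and integral at them.

The families $(j_x)$ and $(j'_x)$ satisfy the same polynomial relations over $\F_p$. This is clear in case (a). In case (b), a relation in one family holds in the other modulo infinitely many primes, and hence holds exactly. So $j_x\mapsto j'_x$ defines an isomorphism $\sigma:E_0\to E'_0$ between the subfields that they generate.

We claim that $E_0=E$. If $\Tr g\neq0$, the logarithmic derivative of $j$ at $g$ in the direction $gY$ is $\Tr\bigl((mg/\Tr g-1)Y\bigr)$. This linear form is nonzero for non-scalar $g$. So over a local field, the image under $j$ of any open subgroup has an interior point. By Theorem~\ref{thm:PR} and Chebotarev's theorem, the closure of $E_0$ in $\prod_{\fq\in S}E_\fq$ therefore has an interior point, for every finite set $S$ of primes. In particular $E_0$ is infinite, so $[E:E_0]$ is finite. Take for $S$ the set of primes above a place $v$ of $E_0$ that does not lie below the infinite place of $E$. Then $E_0$ lies in a line of the $E_{0,v}$-vector space $\prod_{\fq\in S}E_\fq=E\otimes_{E_0}E_{0,v}$. This forces $[E:E_0]=1$.

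In the same way $E'_0=E'$. Finally, \eqref{eq:j} holds for Frobenius elements by construction, and hence for all $\gamma$ by Chebotarev's theorem.
\end{proof}

\subsection{Identification with a power of Frobenius}

\begin{prop}\label{prop:frob}
We have $\epsilon=1$, and there is an integer $d$ such that $\sigma(z)=z^{1/p^d}$ for all $z\in E$.
\end{prop}

\begin{proof}
\underline{Step (i)}. \emph{A relation in $Q$.}
Let $\fq$ be as in \eqref{eq:j}, and let $(u,u')=(\delta,\delta')(\gamma)$. If $\Tr\rho'_{\sigma\fq}(\gamma)\neq0$, then \eqref{eq:j} shows that
\begin{equation}\label{eq:power}
u'_{\sigma\fq}/\sigma(u_\fq)^\epsilon\ \text{ is an $m$-th power in }E'_{\sigma\fq}.
\end{equation}
Such $\gamma$ are dense because $\rho'$ is open, and the $m$-th powers of units form a compact set. So \eqref{eq:power} holds on all of $(\delta,\delta')(\Gamma_K)$. The group $Q$ is a product of factors $Q_{\fp'}$ indexed by the primes $\fp'$ of $A'$. By Theorem~\ref{thm:det}, the relation \eqref{eq:power} holds on $Q_{\fp'}$ for almost all $\fp'$.

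\underline{Step (ii)}. \emph{The fields $E$ and $E'$ are purely inseparable over $F'$.}
Let $r$ and $r'$ be their inseparable degrees over $F'$. As these are function fields in one variable over a finite field, their maximal separable subextensions are the fields of powers $E^r$ and $(E')^{r'}$. Let $M$ be generated by these two fields and the $m$-th roots of unity. Let $\fp'$ be any of the infinitely many primes of $A'$ that split completely in $M$. We omit finitely many, so that \eqref{eq:power} holds on $Q_{\fp'}$ for every $\fq\mid\fp'$.

The field $F'_{\fp'}$ has a unit $c$ of order exactly $m$ modulo $m$-th powers. For example, take $c=\zeta(1+\varpi)$, where $\zeta$ generates its roots of unity and $\varpi$ is a uniformizer. Take any primes $\fq$ of $B$ and $\fq'$ of $B'$ above $\fp'$. The norms from $E_\fq$ and $E'_{\fq'}$ to $F'_{\fp'}$ are the field isomorphisms $z\mapsto z^r$ and $z\mapsto z^{r'}$. So $Q_{\fp'}$ contains the pair $(u,u')$ with
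\begin{equation}\label{eq:test}
u_\fq=c^{1/r},\qquad u'_{\fq'}=c^{1/r'},\qquad\text{all other components equal to }1.
\end{equation}
Since $u_\fq$ is not an $m$-th power, \eqref{eq:power} gives $u'_{\sigma\fq}\neq1$, that is, $\sigma\fq=\fq'$. But $\fq$ and $\fq'$ were chosen independently. So each of $B$ and $B'$ has only one prime above $\fp'$. As $\fp'$ splits completely in $M$, this means that $E^r=F'=(E')^{r'}$.

\underline{Step (iii)}. \emph{Determine $\sigma$ and $\epsilon$.}
By Step (ii), $\alpha(z)=\sigma(z^{1/r})^{r'}$ is an automorphism of $F'$ fixing almost every place that splits completely in $M$. It has finite order. Indeed, it permutes the finite set of functions whose only pole is at one such place and has order at most $n$, and this set generates $F'$ for large $n$. Infinitely many places of the fixed field of $\alpha$ split completely in $M$, and $\langle\alpha\rangle$ acts freely on the places of $F'$ above them. Hence $\alpha=1$, which says that $\sigma(z)=z^{r/r'}$.

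The pair \eqref{eq:test} now satisfies $\sigma(u_\fq)=u'_{\fq'}$. By \eqref{eq:power}, $c^{1-\epsilon}$ is an $m$-th power, so $m$ divides $1-\epsilon$. Thus $\epsilon=1$ if $m\geq3$. For $m=2$ this is part of Lemma~\ref{lem:sigma}.
\end{proof}

\subsection{Construction of the isogeny}

\begin{thm}\label{thm:isog}
If $\rho(\ker\rho')$ contains no open subgroup of $\SL_m(\widehat B)$, then $m=m'\geq2$, and $\phi$ and $\phi'$ are geometrically isogenous up to a Frobenius twist.
\end{thm}

\begin{proof}
With $\epsilon=1$, the identity \eqref{eq:j} is symmetric in the two modules, so we may assume that $d\geq0$ in Proposition~\ref{prop:frob}. Then $\sigma(B)=B'$, and after enlarging $K$, both $\psi^{[d]}$ and $\psi'$ are Drinfeld $B'$-modules over $K$. Fix a prime $\fq$. By \S\,\ref{sec:twist}, their representations at $\sigma\fq$ are $\eta=\sigma\circ\rho_\fq$ and $\eta'=\rho'_{\sigma\fq}$. By Theorem~\ref{thm:cft}(1) we may assume that $\det\eta=\det\eta'$. Then \eqref{eq:j} reads $(\Tr\eta')^m=(\Tr\eta)^m$.

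So $\Gamma_K$ is the union of the finitely many closed sets $\{\Tr\eta'=\zeta\Tr\eta\}$, where $\zeta\in E'_{\sigma\fq}$ and $\zeta^m=1$. One of them contains a coset $\gamma_0\Gamma_1$ of an open subgroup. Thus the pairs $(Y,Y')=(\eta(\gamma),\eta'(\gamma))$ with $\gamma\in\Gamma_1$ satisfy the nontrivial linear relation
\[
\Tr(\eta'(\gamma_0)Y')=\zeta\Tr(\eta(\gamma_0)Y).
\]
The restrictions of $\eta$ and $\eta'$ to $\Gamma_1$ have open image, so they are absolutely irreducible. If they were not isomorphic, these pairs would span the product of the two matrix algebras, by Jacobson's density theorem. Hence they are isomorphic. By Theorem~\ref{thm:tate}, $\psi^{[d]}$ and $\psi'$ are geometrically isogenous, and so are their restrictions $\phi^{(d)}$ and $\phi'$.
\end{proof}

\section{Proof of the main theorem and torsion finiteness}\label{sec:final}
It remains to combine Theorems~\ref{thm:det} and~\ref{thm:isog}.

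\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(3)$. The subgroup $(\rho,\rho')(\Gamma_K)$ of $U$ contains $\rho(\ker\rho')\times\rho'(\ker\rho)$. By Theorem~\ref{thm:isog}, applied to the two modules in both orders, it contains an open subgroup of $\SL_m(\widehat B)\times\SL_{m'}(\widehat{B'})$. This product is the kernel of $U\to Q$. By Theorem~\ref{thm:det}, the image of $(\rho,\rho')(\Gamma_K)$ in $Q$ has finite index. So $(\rho,\rho')(\Gamma_K)$ has finite index in $U$.

$(3)\Rightarrow(2)$. Project to the factor at any $\fp$.

$(2)\Rightarrow(1)$. Suppose that (1) fails. Then $m,m'\geq2$, and by symmetry and after enlarging $K$, we may assume that $\phi'$ is isogenous to $\phi^{(d)}$ over $K$. By \S\,\ref{sec:twist}, $\rho_\fp$ and $\rho'_\fp$ have the same kernel for every $\fp$. So $(\rho_\fp,\rho'_\fp)(\Gamma_K)$ meets the infinite subgroup $\SL_m(B\otimes_AA_\fp)\times\{1\}$ of $U_\fp$ trivially, and (2) fails.
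\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
It is enough to prove the statement after a finite extension of $K$. Isogenies over $K$ have finite kernels and preserve torsion fields, so we may assume Simplifications 1 and 2. The closed commutator subgroup $\Gamma_0$ of $\ker\rho'$ is normal in $\Gamma_K$ and fixes $K^{\rm ab}K_{\phi'}$. By Theorem~\ref{thm:isog}, $\rho(\Gamma_0)$ contains the commutators of an open subgroup of $\SL_m(\widehat B)$. So Lemma~\ref{lem:adelic} applies to $\rho(\Gamma_0)$, and there is a nonzero $b\in B$ with $1+be_{ij}\in\rho(\Gamma_0)$ for all $i\neq j$. The torsion module of $\phi$ is $(E/B)^m$ with $m\geq2$, and an element fixed by all these matrices is killed by $b$. There are only finitely many such elements.
\end{proof}

\begin{thebibliography}{MN}

\bibitem[Ar]{Ar} E. Artin, \emph{Geometric Algebra}, Interscience, New York, 1957.

\bibitem[Ch]{Ch} C.-H. Chen, \emph{Frobenius traces for Drinfeld modules and a strong multiplicity one theorem in positive characteristic}, arXiv:2604.28015 (2026).

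\bibitem[Di]{Di} J. Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, 3rd ed., Springer, 1971.

\bibitem[DF]{DF} L. Duan and J. Fang, \emph{Galois representation of the product of two Drinfeld modules of generic characteristic}, with an appendix by X. Li, arXiv:2603.27710 (2026).

\bibitem[G1]{GL} D. Goss, \emph{$L$-series of $t$-motives and Drinfeld modules}, in: The Arithmetic of Function Fields, de Gruyter, 1992, 313--402.

\bibitem[G2]{Go} D. Goss, \emph{Basic Structures of Function Field Arithmetic}, Springer, 1996.

\bibitem[Ha]{Ha} D. R. Hayes, \emph{A brief introduction to Drinfeld modules}, in: The Arithmetic of Function Fields, de Gruyter, 1992, 1--32.

\bibitem[MN]{MN} A. Maurischat and C. Namoijam, \emph{Algebraic independence of periods of Anderson modules and their hyperderivatives}, arXiv:2609.24699 (2026).

\bibitem[OM]{OM} O. T. O'Meara, \emph{Lectures on Linear Groups}, CBMS Regional Conf. Ser. in Math. 22, Amer. Math. Soc., 1974.

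\bibitem[P1]{P} R. Pink, \emph{The Mumford--Tate conjecture for Drinfeld-modules}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 393--425.

\bibitem[P2]{PC} R. Pink, \emph{Compact subgroups of linear algebraic groups}, J. Algebra \textbf{206} (1998), 438--504.

\bibitem[PR]{PR} R. Pink and E. R\"utsche, \emph{Adelic openness for Drinfeld modules in generic characteristic}, J. Number Theory \textbf{129} (2009), 882--907.

\bibitem[Ra]{Ra} C. S. Rajan, \emph{Recovering modular forms and representations from tensor and symmetric powers}, in: Algebra and Number Theory, Hindustan Book Agency, 2005, 281--298.

\bibitem[Ri]{Ri} C. Riehm, \emph{The congruence subgroup problem over local fields}, Amer. J. Math. \textbf{92} (1970), 771--778.

\bibitem[Ro]{Ro} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem[Se]{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

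\end{thebibliography}

\end{document}
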